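\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theo]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\artanh}{artanh}

\title[Lifetime of shape oscillations from the real axis]{The lifetime of shape oscillations of a bubble: a short proof on the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costin, Tanveer and Weinstein showed that linearized shape oscillations of a gas bubble in a slightly compressible, inviscid fluid decay at the rate $\Gamma\sim A_0\,We\,\epsilon^{-3}\exp(-B\,We/\epsilon^{2})$, where $\epsilon$ is the Mach number and $We$ is the Weber number. We give a short proof, with the same constants and the same error term. The distance of the scattering resonances from the real axis is bounded on both sides by means of one explicit function of a real variable. The only asymptotic input is Debye's expansion for real argument, away from the turning point.
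\end{abstract}

\maketitle

\section{Introduction and outline}

A spherical gas bubble in an unbounded, inviscid, compressible fluid returns to equilibrium by radiating sound. Shapiro and Weinstein \cite{SW} proved that, in the linear approximation, perturbations of the bubble surface decay like $e^{-\Gamma t}$. The rate $\Gamma$ is determined by the following problem for the velocity potential $\Psi$ and the displacement $\beta$ of the surface $r=1$.

\medskip
\noindent{\bf The scattering resonance problem.} Find $\lambda\ne0$ and $(\Psi,\beta)\neq0$, with $\Psi$ outgoing as $r\to\infty$, such that
\begin{subequations}\label{srp}
\begin{align}
(\Delta+\epsilon^2\lambda^2)\Psi&=0, && r>1,\\
\partial_r\Psi&=-i\lambda\beta, && r=1,\\
-i\lambda\Psi&=3\gamma\Big(\frac12+\frac2{We}\Big)\langle\beta,Y_0^0\rangle Y_0^0-\frac1{We}(2+\Delta_S)\beta, && r=1,\\
\langle\beta,Y_1^m\rangle&=0, && |m|\le1.
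\end{align}
\end{subequations}
Here $\epsilon$ is the Mach number, $We$ is the Weber number, $\gamma>1$ is the polytropic exponent of the gas, and the $Y_l^m$ are the spherical harmonics. The last condition fixes the center of mass. The decay rate is
\[
\Gamma(\epsilon)=\inf\{\,|\Im\lambda| : \lambda\text{ is a resonance of \eqref{srp}}\,\}.
\]

Formal and numerical calculations in \cite{SW} indicated that $\Gamma$ is exponentially small in $\epsilon^2/We$. The precise law is the main theorem of Costin, Tanveer and Weinstein \cite{CTW}. We state it with the constants in closed form.

\begin{Theo}\label{main}
For all sufficiently small $\epsilon^2/We$,
\[
\Gamma(\epsilon)=\frac{A_\epsilon We}{\epsilon^3}\exp\Big(-\frac{B\,We}{\epsilon^2}\Big),
\qquad A_\epsilon=A_0+O\Big(\frac{\epsilon^2}{We}\Big).
\]
If $s_*\approx0.813661$ is the unique root in $(0,1)$ of $\artanh s=s+s^3/(1+s^2)$, then
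\begin{equation}\label{AB}
\begin{aligned}
B&=\frac{2s_*^2(1-s_*^2)}{1+s_*^2}\approx0.26924,\\
A_0&=\frac{s_*(1-s_*^2)^{3/2}}{1+s_*^2}\exp\Big(\frac{2s_*^2-1}{1+s_*^2}\Big)\approx e^{-2.1465}.
\end{aligned}
\end{equation}
\end{Theo}

The proof in \cite{CTW} locates the complex resonances in four ranges of the degree $l$. It uses five asymptotic regimes of the Bessel functions, including the Airy regime, and then the implicit function theorem and a perturbation expansion of the optimal degree. Here no resonance is located. The resonances of degree $l$ are the roots of a polynomial, and we work with the derivative $T$ of its phase on the real axis. Two elementary inequalities compare $T$ with the distance of the roots from the axis, and Bessel's equation gives $T$ exactly. A single argument then disposes of all irrelevant degrees and frequencies.

Several ingredients are borrowed. The reduction to equation \eqref{f} below, and the fact that its roots lie in the lower half plane, are in \cite{SW}; we include the short derivations. The exponent maximized in Section \ref{max} is that of \cite{CTW}, written in another variable. The representation of a phase derivative as a sum of Lorentzians is classical, both in Hermite--Biehler theory (see \cite[\S2]{KT}) and in the Breit--Wigner description of time delay \cite{W}. The left inequality in \eqref{two} is a case of Harnack's inequality. The use of the positive coefficients of $|h_l^{(1)}|^2$ to bound the logarithmic derivative of $h_l^{(1)}$ is familiar from N\'ed\'elec \cite[\S2.6]{N}; see also \cite{GS}.

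\section{Reduction of Theorem \ref{main}}

Put $\delta=\epsilon^2/We$ and $z=\epsilon\lambda$. In degree $l$, an outgoing $\Psi$ is a multiple of $h(zr)Y_l^m$, where $h=h_l^{(1)}$ is the spherical Hankel function. For $l\ge2$, eliminating $\beta$ from the boundary conditions gives
\begin{equation}\label{f}
f(z):=\kappa\,h(z)+zh'(z)=0,\qquad \kappa=\frac{z^2}{Q},\qquad Q=\delta(l+2)(l-1).
\end{equation}

The two lowest degrees play no role. For $l=1$ the constraint gives $\beta=0$, and then $\Psi=0$. For $l=0$ we get \eqref{f} with $Q=\frac32\gamma\epsilon^2+(6\gamma-2)\delta\ge4\delta$, that is, $z^2+iQz-Q=0$. If $Q\le4$, then $\Im z=-Q/2$. If $Q>4$, then $z=-it$ with $t$ real and $t^2=Q(t-1)$, so $t>1$. In both cases $|\Im z|\ge\min(2\delta,1)$.

From now on $l\ge2$. Let $d_l$ be the least distance from a root of \eqref{f} to the real axis. Theorem \ref{main} will follow once we prove
\begin{equation}\label{goal}
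\sup_{l\ge2}\frac1{d_l}=W_*\,\big(1+O(\delta)\big),\qquad W_*:=\frac{\delta}{A_0}\,e^{B/\delta}.
\end{equation}
Throughout, $\delta$ is sufficiently small. The constants $c,C,K>0$, and those implied by $O(\cdot)$, are absolute; in particular they do not depend on $l$.

\medskip
\noindent{\bf Outline of the proof.} Section \ref{phase} bounds $1/d_l$ above and below in terms of $T$, and computes $T$. Section \ref{location} shows that $T$ can be exponentially large only in a region where Debye's expansion applies. Section \ref{critical} evaluates $T$ there and proves \eqref{goal}. The classical formulas that we use are stated in Section \ref{app}.

\section{Derivation of a formula for the phase}\label{phase}

For real $x\neq0$ define
\[
M=x^2|h(x)|^2,\qquad \mu=-x\Re\frac{h'(x)}{h(x)}=1-\frac{xM'}{2M}.
\]
Both are even functions of $x$. The Wronskian relation in \eqref{classical} gives
\begin{equation}\label{D}
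\frac fh=\kappa-\mu+\frac{ix}{M},\qquad
D:=x^2|f|^2=M(\kappa-\mu)^2+\frac{x^2}{M}>0 .
\end{equation}
We have $h=z^{-l-1}e^{iz}p(z)$, where $p$ is a polynomial of degree $l$ with $p(0)\ne0$. Therefore
\[
P(z):=z^{l+1}e^{-iz}f(z)=(\kappa+iz-l-1)\,p+zp'
\]
is a polynomial of degree $l+2$ with $P(0)\neq0$, and its roots are those of \eqref{f}. By \eqref{D} none of them is real, so we may define
\[
T(x)=-\Im\frac{P'(x)}{P(x)},\qquad x\in\mathbb R .
\]

\begin{Lemma}\label{lorentz}
The roots of $P$ lie in the lower half plane, $T$ is positive, and
\begin{equation}\label{two}
\sup_{x\in\mathbb R}\frac{|T'(x)|}{T(x)}\ \le\ \frac1{d_l}\ \le\ \sup_{x\in\mathbb R}T(x).
\end{equation}
\end{Lemma}

\begin{proof}
Suppose $f(z)=0$ and $\Im z>0$. Then $\phi(r)=h(zr)$ decays exponentially and satisfies $(r^2\phi')'=(l(l+1)-z^2r^2)\phi$ and $\phi'(1)=-z^2\phi(1)/Q$. Multiplying the differential equation by $\bar\phi$ and integrating, we get
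\[
z^2\Big(\frac{|\phi(1)|^2}{Q}+\int_1^\infty r^2|\phi|^2\,dr\Big)=\int_1^\infty\big(r^2|\phi'|^2+l(l+1)|\phi|^2\big)\,dr .
\]
Thus $z^2>0$, a contradiction.

Write the roots, with multiplicity, as $x_j-iy_j$ with $y_j>0$. Then
\[
T(x)=\sum_j\frac{y_j}{(x-x_j)^2+y_j^2}.
\]
Hence $T(x_j)\ge1/y_j$, which gives the right inequality. The logarithmic derivative of the $j$th term has modulus
\[
\frac{2|x-x_j|}{(x-x_j)^2+y_j^2}\le\frac1{y_j}\le\frac1{d_l},
\]
which gives the left one.
\end{proof}

\begin{Lemma}\label{formula}
Let $N=l(l+1)-x^2+3\kappa-\kappa^2$. For real $x\ne0$,
\begin{equation}\label{T}
T=1+\frac ND,\qquad \frac{D'}{D}=\frac{2\kappa}{x}+\frac{2N}{D}\cdot\frac{M(\kappa-\mu)}{x}.
\end{equation}
\end{Lemma}

\begin{proof}
Using $x\kappa'=2\kappa$, Bessel's equation, and finally $xh'=f-\kappa h$, we find
\[
xf'=(\kappa-1)\,xh'+\big(2\kappa+l(l+1)-x^2\big)h=(\kappa-1)f+Nh .
\]
Divide by $xf$ and use \eqref{D}:
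\[
\frac{f'}f=\frac{\kappa-1}{x}+\frac ND\Big(\frac{M(\kappa-\mu)}{x}-i\Big).
\]
It remains to note that $T=1-\Im(f'/f)$ and $D'/D=2/x+2\Re(f'/f)$.
\end{proof}

In particular $T$ is even. Since it is also continuous, we need only consider $x>0$.

\section{Location of the large values of $T$}\label{location}

Set
\[
\nu=l+\tfrac12,\qquad \zeta=x/\nu,\qquad\text{so that}\qquad Q=\delta\big(\nu^2-\tfrac94\big)\ge\tfrac12\delta\nu^2 .
\]

\begin{Lemma}\label{bounds}
For all $x>0$,
\[
1\le\mu\le l+1\le\mu+x,\qquad 1\le M\le51\,(1.01/\zeta)^{2(\mu-1)} .
\]
\end{Lemma}

\begin{proof}
By \eqref{squares}, $M=\sum_{k=0}^lc_kx^{-2k}$, where $c_0=1$, $0<c_k\le\nu^{2k}$, and each $c_k$ is nondecreasing in $l$. Thus $M\ge1$, and $\mu-1$ is the mean of $k$ under the probability weights $c_kx^{-2k}/M$. This gives $1\le\mu\le l+1$.

Monotonicity in $l$ gives $|h^{(1)}_{l-1}|\le|h|$. The recurrence in \eqref{classical} therefore yields $l+1-\mu=x\Re(h^{(1)}_{l-1}/h)\le x$.

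Finally, for $t>0$, the ratio $M(t)/M(x)$ is the mean of $(x/t)^{2k}$ under the same weights. By Jensen's inequality it is at least $(x/t)^{2(\mu-1)}$. Take $t=1.01\,\nu$, for which $M(t)\le\sum_{k\ge0}1.01^{-2k}<51$.
\end{proof}

For $\zeta<1$ put $s=\sqrt{1-\zeta^2}$ and $I(s)=\artanh s-s>0$. Debye's expansion (see Section \ref{app}) shows that as $\nu\to\infty$, uniformly for $0.02\le\zeta\le0.99$,
\begin{equation}\label{debye}
M=\frac\zeta s\,e^{2\nu I(s)}\big(1+O(\nu^{-1})\big),\qquad
\mu=\nu s+1-\frac1{2s^2}+O(\nu^{-1}).
\end{equation}

\begin{Definition}
The pair $(l,x)$ is \emph{nearly resonant} if
\[
0.02\le\zeta\le0.99,\qquad \tfrac1{40}\le\delta\nu\le40,\qquad|\kappa-\mu|\le\delta .
\]
\end{Definition}

\begin{Lemma}\label{locate}
If $l\ge2$, $x>0$ and $T(x)\ge e^{1/(4\delta)}$, then $(l,x)$ is nearly resonant.
\end{Lemma}

\begin{proof}
Since $3\kappa-\kappa^2\le\frac94\le l+1$, Lemma \ref{bounds} gives
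\begin{equation}\label{N}
N\le(l+1)^2-x^2\le\mu^2+2\mu x .
\end{equation}
By \eqref{D}, $D\ge(\kappa-\mu)^2$ and $D\ge2x|\kappa-\mu|$. If we had $\mu\ge2\kappa$, then $D\ge\mu^2/4$ and $D\ge\mu x$, so that $T=1+N/D\le7$. Hence
\begin{equation}\label{mu}
1\le\mu<2\kappa\le4\zeta^2/\delta .
\end{equation}

Next, $D\ge x^2/M$ and $l+1\le1.2\,\nu$. So \eqref{N} and \eqref{mu} give
\[
T-1\le\frac{(l+1)^2M}{x^2}\le\frac{1.44\,M}{\zeta^{2}}\le\frac{6M}{\delta}.
\]
For small $\delta$ this forces $M\ge51\,e^{1/(5\delta)}$, and Lemma \ref{bounds} yields
\begin{equation}\label{key}
2(\mu-1)\log\frac{1.01}{\zeta}\ge\frac1{5\delta}.
\end{equation}
The logarithm is therefore positive, and by \eqref{mu},
\[
\frac15\le8\zeta^2\log\frac{1.01}\zeta\le8\zeta\,(1.01-\zeta).
\]
This implies $0.02<\zeta<0.99$.

The logarithm in \eqref{key} is now less than $4$, and $\mu-1<\nu$, so $\delta\nu\ge1/40$. Thus \eqref{debye} applies, with $s>0.14$. It gives $0.14\,\nu\le\mu+O(1)\le4/\delta+O(1)$, whence $\delta\nu\le40$. Finally,
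\[
(\kappa-\mu)^2\le D=\frac N{T-1}\le\frac{(l+1)^2}{e^{1/(4\delta)}-1}\le\delta^2 .\qedhere
\]
\end{proof}

\section{Analysis of the nearly resonant case}\label{critical}

Let $W=MN/x^2$. Where $N>0$, \eqref{D} and \eqref{T} give
\begin{equation}\label{TW}
T\le1+W .
\end{equation}
We also note that, for $\zeta\le1$ and $\delta\nu\ge1/40$,
\begin{equation}\label{kappa}
\kappa=\frac{\nu^2\zeta^2}{\delta(\nu^2-9/4)}=\frac{\zeta^2}{\delta}+O(\delta).
\end{equation}

\begin{Lemma}\label{height}
At a nearly resonant pair,
\[
N=\frac{1+s^2}{s}\,\nu+O(1)>0,\qquad W=\frac{\delta}{a(s)}\,e^{b(s)/\delta}\big(1+O(\delta)\big),
\]
where
\[
a(s)=\frac{s(1-s^2)^{3/2}}{1+s^2}\exp\Big(\frac{(2s^2-1)I(s)}{s^3}\Big),\qquad
b(s)=\frac{2(1-s^2)I(s)}{s}.
\]
\end{Lemma}

\begin{proof}
By \eqref{debye} and $|\kappa-\mu|\le\delta$,
\[
\kappa=\nu s+1-\frac1{2s^2}+O(\delta).
\]
Substituting this in $N=\nu^2s^2-\frac14+3\kappa-\kappa^2$ gives the formula for $N$. Comparing it with \eqref{kappa} gives
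\[
\nu=\frac{\zeta^2}{\delta s}-\frac{2s^2-1}{2s^3}+O(\delta).
\]
Now insert this value of $\nu$ in
\[
W=\frac{1+s^2}{\nu\zeta s^2}\,e^{2\nu I(s)}\big(1+O(\delta)\big),
\]
which follows from \eqref{debye} and the formula for $N$.
\end{proof}

\subsection{Maximizing $W$}\label{max}

In terms of $\tau=s^2$,
\[
b=2(1-\tau)\sum_{k\ge1}\frac{\tau^k}{2k+1}=\frac23\,\tau-\sum_{k\ge2}\frac{4\tau^k}{4k^2-1}.
\]
Thus $d^2b/d\tau^2\le-8/15$, and $b$ tends to $0$ at both ends of $(0,1)$. So $b$ has exactly one critical point, a nondegenerate maximum. Since
\[
b'(s)=2s-\frac{2(1+s^2)}{s^2}\,I(s),
\]
this point is the solution $s_*$ of $I(s)=s^3/(1+s^2)$. Substitution shows that $b(s_*)=B$ and $a(s_*)=A_0$, with $B$ and $A_0$ as in \eqref{AB}.

We have $b(s)\le B-c(s-s_*)^2$, and $\log a$ is smooth on $(0,1)$. By Lemma \ref{height}, every nearly resonant pair therefore satisfies
\begin{equation}\label{upper}
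\log\frac W{W_*}\le-\frac c\delta(s-s_*)^2+C|s-s_*|+C\delta\le\Big(\frac{C^2}{4c}+C\Big)\delta .
\end{equation}
Moreover, since $b'(s_*)=0$, at such a pair
\begin{equation}\label{attained}
s=s_*+O(\delta)\quad\Longrightarrow\quad W=W_*\big(1+O(\delta)\big).
\end{equation}

\subsection{Determination of $\Gamma(\epsilon)$}

We prove the two halves of \eqref{goal}.

\medskip
\noindent\emph{Upper bound.} Let $l\ge2$ and $x>0$. By Lemma \ref{locate}, either $T(x)<e^{1/(4\delta)}$ or $(l,x)$ is nearly resonant. In the first case $T(x)\le W_*$, because $B>1/4$. In the second, $T(x)\le W_*(1+O(\delta))$ by \eqref{TW} and \eqref{upper}. The right inequality in \eqref{two} now gives
\[
1/d_l\le W_*\big(1+O(\delta)\big)\qquad\text{for every }l\ge2 .
\]

\medskip
\noindent\emph{Lower bound.} Choose the integer $l$ so that
\[
\Big|\nu-\frac{1-s_*^2}{s_*\delta}\Big|\le\frac12,\qquad\text{where}\quad\frac{1-s_*^2}{s_*}\approx0.41535 .
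\]
For $0.02\le\zeta\le0.99$, \eqref{debye} shows that $x/M$ is exponentially small, so $x/M\le\delta$. By \eqref{debye} and \eqref{kappa},
\[
\kappa-\mu-\frac xM=\frac{1-s^2}{\delta}-\nu s+O(1)=\frac{(s_*-s)(s+1/s_*)}{\delta}+O(1).
\]
For a large enough constant $K$, this changes sign between $s=s_*-K\delta$ and $s=s_*+K\delta$. Hence there is an $x$ with
\[
\kappa-\mu=x/M,\qquad s=s_*+O(\delta).
\]
The pair $(l,x)$ is nearly resonant. At this point $D=2x^2/M$, so $N/D=W/2$, and Lemma \ref{formula} gives
\[
T=1+\frac W2,\qquad
T'=\frac ND\Big(\frac{N'}N-\frac{D'}D\Big)=\frac W2\Big(\frac{N'}{N}-\frac{2\kappa}x-W\Big).
\]
The quantities $x$, $\kappa$ and $N$ all lie between $c/\delta$ and $C/\delta$, and $xN'=-2x^2+6\kappa-4\kappa^2$. So $N'/N$ and $\kappa/x$ are bounded. The left inequality in \eqref{two}, together with \eqref{attained}, gives
\[
\frac1{d_l}\ge\frac{|T'|}{T}=W+O(1)=W_*\big(1+O(\delta)\big).
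\]

This proves \eqref{goal}. Since $1/W_*$ is much smaller than the bound $\min(2\delta,1)$ found for $l=0$, we conclude that
\[
\Gamma(\epsilon)=\frac1\epsilon\,\inf_{l\ge2}d_l=\frac{A_0+O(\delta)}{\epsilon\,\delta}\,e^{-B/\delta},\qquad\delta=\frac{\epsilon^2}{We}.
\]
The infimum is attained: by \eqref{two} and Lemma \ref{locate}, only degrees with $\nu\le40/\delta$ can have $d_l<e^{-1/(4\delta)}$. The proof of Theorem \ref{main} is complete. \qed

\section{Appendix: classical formulas for Bessel functions}\label{app}

\subsection{Exact formulas}
With $\nu=l+\frac12$, we have
\[
h(z)=\sqrt{\frac{\pi}{2z}}\,\big(J_\nu(z)+iY_\nu(z)\big)=z^{-l-1}e^{iz}p(z),
\]
where $p$ is a polynomial of degree $l$ with $p(0)\neq0$. Bessel's equation, the recurrence, and the Wronskian relation (for real $x\ne0$) are
\begin{equation}\label{classical}
\begin{gathered}
z^2h''+2zh'+\big(z^2-l(l+1)\big)h=0,\\
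zh'=zh^{(1)}_{l-1}-(l+1)h,\qquad \Im\big(\overline{h(x)}\,h'(x)\big)=x^{-2};
\end{gathered}
\end{equation}
see \cite[\S\S10.47--10.51]{DLMF}. For real $x\ne0$, \cite[\S10.49(iv)]{DLMF} gives $x^2|h(x)|^2=\sum_{k=0}^lc_kx^{-2k}$, with
\begin{equation}\label{squares}
c_k=\frac{(2k)!\,(l+k)!}{4^k(k!)^2(l-k)!}=4^{-k}\binom{2k}{k}\prod_{j=1}^k\Big(\nu^2-\big(j-\tfrac12\big)^2\Big).
\end{equation}

\subsection{Debye's expansion}
Let $x=\nu\zeta$, $s=\sqrt{1-\zeta^2}$ and $I=\artanh s-s$. As $\nu\to\infty$, uniformly for $\zeta$ in compact subsets of $(0,1)$,
\begin{align*}
Y_\nu(x)&=-\sqrt{\frac{2}{\pi\nu s}}\;e^{\nu I}\Big(1-\frac{3s^2-5}{24s^3\nu}+O(\nu^{-2})\Big),\\
xY_\nu'(x)&=\sqrt{\frac{2\nu s}{\pi}}\;e^{\nu I}\Big(1-\frac{7-9s^2}{24s^3\nu}+O(\nu^{-2})\Big),
\end{align*}
while $J_\nu(x)$ and $J_\nu'(x)$ are $O(e^{-\nu I})$. See \cite[\S10.19(ii)]{DLMF}, and \cite[\S10.20(i)]{DLMF} for the uniformity. Substituting in
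\[
M=\frac{\pi x}{2}\big(J_\nu^2+Y_\nu^2\big),\qquad
\mu=\frac12-x\,\frac{J_\nu J_\nu'+Y_\nu Y_\nu'}{J_\nu^2+Y_\nu^2}
\]
gives \eqref{debye}.

\begin{thebibliography}{9}

\bibitem{CTW} O. Costin, S. Tanveer and M. I. Weinstein, \emph{The lifetime of shape oscillations of a bubble in an unbounded, inviscid and compressible fluid with surface tension}, SIAM J. Math. Anal. 45 (2013); arXiv:1210.0487.

\bibitem{GS} B. Gr\"a{\ss}le and S. A. Sauter, \emph{Dirichlet-to-Neumann operator for the Helmholtz problem with general wavenumbers on the $n$-sphere}, arXiv:2503.18837.

\bibitem{KT} R. Kozhan and M. Tyaglov, \emph{A generalized Hermite--Biehler theorem and non-Hermitian perturbations of Jacobi matrices}, arXiv:2302.07018.

\bibitem{N} J.-C. N\'ed\'elec, \emph{Acoustic and Electromagnetic Equations}, Springer, New York, 2001.

\bibitem{DLMF} F. W. J. Olver et al.\ (eds.), \emph{NIST Digital Library of Mathematical Functions}, Chapter 10, \texttt{https://dlmf.nist.gov/10}.

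\bibitem{SW} A. M. Shapiro and M. I. Weinstein, \emph{Radiative decay of bubble oscillations in a compressible fluid}, SIAM J. Math. Anal. 43 (2011); arXiv:1004.0924.

\bibitem{W} E. P. Wigner, \emph{Lower limit for the energy derivative of the scattering phase shift}, Phys. Rev. 98 (1955), 145--147.

\end{thebibliography}

\end{document}
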